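\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Convergence of a scheme for the Maxwell-Stefan system]{The sharp convergence condition and uniform error estimates for a variational scheme for the Maxwell-Stefan diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huo, Liu, Tzavaras and Wang introduced an energy stable and positivity-preserving finite difference scheme for the Maxwell-Stefan system. We prove that it converges for all initial data, along subsequences, to a weak solution if and only if the time step $\tau$ and the mesh size $h$ satisfy $\tau/h\to0$. For smooth positive solutions no such condition is needed, and the error is $O(\tau+h^2)$ in the maximum norm. Both results are uniform in time and hold in every dimension and for every number of species. A cut-off in the mobility removes the mesh condition for all data, and retains the variational structure and the order of accuracy.
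\end{abstract}

\maketitle

\section{Introduction}

In a mixture of several species, the gradient of one concentration can drive the flux of another. The Maxwell-Stefan model describes this effect by balancing the force on each species against the friction exerted by the others. For $n\ge2$ species on the torus $\T^d=\R^d/\Z^d$, the densities $\rho_i$ and the fluxes $J_i=\rho_iv_i$ satisfy
\begin{equation}\label{eq:ms}
\partial_t\rho_i+\nabla\cdot J_i=0,\qquad
\nabla\rho_i=-\sum_{j=1}^nb_{ij}(\rho_jJ_i-\rho_iJ_j),\qquad
\sum_{i=1}^nJ_i=0,
\end{equation}
with constants $b_{ij}=b_{ji}>0$. Let $S=\{p\in\R^n:p_i\ge0,\ \sum_ip_i=1\}$. Our only standing assumption on the initial datum is that
\begin{equation}\label{eq:data}
\rho_0:\T^d\to S\ \text{ is measurable},\qquad \bar\rho_i:=\int_{\T^d}\rho_{i0}\,dx>0\quad\text{for all }i.
\end{equation}
In particular, a species may be absent from part of the domain.

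The system is a gradient flow of $F(\rho)=\sum_i\int\rho_i\log\rho_i\,dx$. Guided by this structure and by the JKO scheme \cite{JKO}, Huo, Liu, Tzavaras and Wang \cite{HLTW} proposed the discretization
\begin{equation}\label{eq:hltw}
\begin{gathered}
\frac{\rho_i^{k+1}-\rho_i^k}{\tau}+d_h(\hat\rho_i^kv_i^{k+1})=0,\qquad \sum_{j=1}^n\hat\rho_j^kv_j^{k+1}=0,\\
-\sum_{j=1}^nb_{ij}\hat\rho_j^k(v_i^{k+1}-v_j^{k+1})=D_h\log\rho_i^{k+1}-\sum_{j=1}^n\hat\rho_j^kD_h\log\rho_j^{k+1}.
\end{gathered}
\end{equation}
Here $\tau$ is the time step, $D_h$ and $d_h$ are the gradient and divergence on a staggered grid of size $h$, and a hat denotes the average of two neighbouring values. They proved that, for positive data and any $\tau$ and $h$, a step of \eqref{eq:hltw} is equivalent to a convex minimization problem, preserves positivity and decreases the energy. They also computed the truncation error, but left open whether the numerical solutions converge.

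We show that the unconditional stability of \eqref{eq:hltw} does not imply unconditional convergence, and we find the exact condition. The scheme converges to a weak solution for all data \eqref{eq:data}, up to subsequences, if and only if
\begin{equation}\label{eq:cfl}
\tau/h\to0.
\end{equation}
The convergence then holds in $L^2(\T^d)$, uniformly for $t\in[0,\infty)$ (Theorems \ref{thm:conv} and \ref{thm:non}). If the exact solution $P$ is bounded away from zero and has bounded derivatives, then \eqref{eq:cfl} can be dropped, and
\begin{equation}\label{eq:introerr}
\sup_k\max_x|\rho^k(x)-P(k\tau,x)|\le C(\tau+h^2)\qquad\text{for all $\tau$ and $h$},
\end{equation}
even on an infinite time interval (Theorem \ref{thm:err}). We also show that each step divides the excess energy by at least $1+c\min\{\tau,h\}$ (Theorem \ref{thm:decay}). Finally, if the mobilities $\hat\rho^k_i$ are cut off from below at the level $\sqrt\tau$, the scheme converges for all data with no mesh condition and still satisfies \eqref{eq:introerr} (Corollary \ref{cor:cut}).

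The main obstacle is that the mobility and the logarithm in \eqref{eq:hltw} belong to different time levels. The frictional dissipation therefore gives no control of $D_h\rho^{k+1}$ where a component of $\rho^k$ is small. We recover control from an inequality on a single edge, Lemma \ref{lem:edge}, which is uniform up to the boundary of $S$. It bounds the defect in the Maxwell-Stefan relations by the frictional dissipation and the relative entropy of two consecutive steps, and these are the two terms of the exact discrete energy balance. One case is not decided here: the unmodified scheme with data bounded away from zero, when \eqref{eq:cfl} fails and the solution is not known to be smooth.

Global weak solutions of \eqref{eq:ms} were constructed by J\"ungel and Stelzer \cite{JS}, and local strong solutions in \cite{Bo11,GM}. Weak-strong uniqueness is proved in \cite{HJT}, and the entropy identity for weak solutions in \cite{BGT}. On bounded domains, Bothe recently obtained global strong solutions for additive friction coefficients \cite{Bo26a} and for three species \cite{Bo26b}. To our knowledge, global regularity and uniqueness of weak solutions remain open in general. This is why subsequences appear in Theorem \ref{thm:conv} and smoothness is assumed in Theorem \ref{thm:err}.

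On the numerical side, the closest work is that of Canc\`es, Ehrlacher and Monasse \cite{CEM}, who point out that \eqref{eq:hltw} lacks a convergence analysis. They prove convergence, without a rate, of a different finite volume scheme on more general meshes. Their scheme is fully implicit and uses logarithmic means, so that it satisfies a discrete chain rule; see \cite{JL,JZ} for other implicit methods. Brunk, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{BJL} obtain first-order error estimates on finite time intervals for a finite element scheme for the Navier-Stokes-Maxwell-Stefan system. Their main theorem assumes an augmented mobility, $h$ proportional to $\tau$, and a uniform positive lower bound on the discrete densities. For the analogue of \eqref{eq:hltw} for the Poisson-Nernst-Planck system, optimal rates on finite intervals are proved in \cite{LWWYZ} under a linear refinement condition. Estimate \eqref{eq:introerr} requires no refinement condition and no assumption on the numerical solution.

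Section \ref{sec:sc} sets up the scheme for nonnegative data. Section \ref{sec:op} contains the optimization formulation, the edge inequality and the decay of the energy. Convergence is proved in Section \ref{sec:conv} and the error estimate in Section \ref{sec:err}. The examples in Section \ref{sec:ex} show that \eqref{eq:cfl} is necessary. Two auxiliary lemmas are proved in the appendices.

\section{The scheme}\label{sec:sc}

\subsection{Notations}
Let $h=1/N$ with an integer $N\ge2$, and let $\C=(h\Z/\Z)^d$. The set $\E$ of edges consists of the pairs $e=(x,l)$ with $x\in\C$ and $1\le l\le d$. The endpoints of $e$ are $e_-=x$ and $e_+=x+h\ee_l$, where $\ee_l$ is the $l$-th unit vector. For functions $f$ on $\C$ and $\phi$ on $\E$ we put
\begin{gather*}
D_hf(e)=\frac{f(e_+)-f(e_-)}h,\qquad \hat f(e)=\frac{f(e_+)+f(e_-)}2,\\
d_h\phi(x)=\sum_{l=1}^d\frac{\phi(x,l)-\phi(x-h\ee_l,l)}h,\qquad
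\langle f\rangle=h^d\sum_{x\in\C}f(x),\qquad[\phi]=h^d\sum_{e\in\E}\phi(e).
\end{gather*}
Then $\langle f\,d_h\phi\rangle=-[\phi\,D_hf]$ and $[\hat f]=d\langle f\rangle$. The discrete energy of $\rho:\C\to S$ is $F_h(\rho)=\langle\sum_i\rho_i\log\rho_i\rangle\in[-\log n,0]$. Constants $C,c>0$ are independent of the discretization parameters and of $k$.

For $p,q\in S$ let $\eta(p,q)=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$. This function is jointly convex, and
\begin{equation}\label{eq:div}
\frac14|p-q|^2\le\eta(p,q)\le\sum_ip_i\log\frac{p_i}{q_i}\le\sum_i\frac{(p_i-q_i)^2}{q_i}.
\end{equation}
The last two inequalities follow from $\log y\le y-1$ with $y=\sqrt{q_i/p_i}$ and $y=p_i/q_i$.

Let $b_*$ and $b^*$ be the least and the greatest $b_{ij}$ with $i\ne j$. The diagonal coefficients drop out of \eqref{eq:ms}, and we set $b_{ii}=b_*$. Let $V=\{J\in\R^n:\sum_iJ_i=0\}$. For $m\in S$ define $B(m):V\to V$ and a subspace $V_m$ by
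\[
(B(m)J)_i=\sum_jb_{ij}(m_jJ_i-m_iJ_j),\qquad V_m=\{J\in V:\ J_i=0\text{ whenever }m_i=0\}.
\]
For $J\in V_m$ we write $J_i=m_iv_i$ and define the frictional dissipation
\[
R(m,J)=\frac12\sum_{i,j}b_{ij}m_im_j(v_i-v_j)^2=\sum_iv_i(B(m)J)_i .
\]
Summing over the indices with $m_i>0$, we have
\begin{equation}\label{eq:R}
|J|^2\le\sum_i\frac{J_i^2}{m_i}\le\frac{R(m,J)}{b_*},\qquad
|B(m)J|^2\le\sum_i\frac{(B(m)J)_i^2}{m_i}\le2b^*R(m,J).
\end{equation}
The first bound holds because $\frac12\sum_{i,j}m_im_j(v_i-v_j)^2=\sum_im_iv_i^2$. The second is the Cauchy-Schwarz inequality applied to $(B(m)J)_i=m_i\sum_jb_{ij}m_j(v_i-v_j)$. In particular, $B(m)$ is invertible on $V$ if $m>0$.

\subsection{The scheme}
To treat \eqref{eq:hltw} and its cut-off version together, fix $\theta\in[0,1/n]$ and define the mobilities $m^k:\E\to S$ by
\begin{equation}\label{eq:m}
m_i^k=\frac{\max\{\hat\rho_i^k,\theta\}}{\sum_j\max\{\hat\rho_j^k,\theta\}}.
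\end{equation}
Thus $m^k=\hat\rho^k$ if $\theta=0$. Let $\Omega_i^k\subset\C$ be the set of endpoints of the edges on which $m_i^k>0$. Given $\rho^k:\C\to S$, we look for $\rho^{k+1}:\C\to S$ with $\rho_i^{k+1}>0$ on $\Omega_i^k$, and for fluxes $J^{k+1}(e)\in V_{m^k(e)}$, such that
\begin{align}
\rho^{k+1}-\rho^k+\tau\,d_hJ^{k+1}&=0,\label{eq:s1}\\
-(B(m^k)J^{k+1})_i&=m_i^k\Big(D_h\log\rho_i^{k+1}-\sum_jm_j^kD_h\log\rho_j^{k+1}\Big).\label{eq:s2}
\end{align}
A term multiplied by a vanishing mobility is read as zero. For $\theta=0$ and $\rho^k>0$ this is exactly \eqref{eq:hltw}, with $J_i^{k+1}=\hat\rho_i^kv_i^{k+1}$.

We take $\rho^0(x)$ to be the average of $\rho_0$ over the cube of side $h$ centered at $x$. Then \eqref{eq:s1} gives $\langle\rho^k\rangle=\bar\rho$ for all $k$. The time step will be compared with
\[
\kappa=h\quad\text{if }\theta=0,\qquad\qquad\kappa=\theta\quad\text{if }\theta>0.
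\]

\subsection{Weak solutions}
A \emph{weak solution} is an $S$-valued function
\[
\rho\in C([0,\infty);L^2(\T^d))\cap L^2_{\rm loc}([0,\infty);H^1(\T^d)),\qquad \rho(0)=\rho_0,
\]
which satisfies \eqref{eq:ms} in distributions with some fluxes $J_i\in L^2_{\rm loc}([0,\infty);L^2(\T^d))$. We write $J^{(l)}\in V$ for the vector of the $l$-th spatial components of the fluxes, so that $\partial_{x_l}\rho=-B(\rho)J^{(l)}$.

\begin{lemma}\label{lem:weak}
Under \eqref{eq:data}, every weak solution satisfies
\begin{enumerate}[(a)]
\item $\rho_i>0$ almost everywhere in $(0,\infty)\times\T^d$, for all $i$;
\item $\|\rho(t)-\bar\rho\|_{L^2}\le C\exp(-ct)$ for $t\ge0$.
\end{enumerate}
\end{lemma}

Part (b) is essentially contained in \cite{JS,BGT}. Both parts are proved in Appendix \ref{app:weak}.

\section{Optimization formulation}\label{sec:op}

\subsection{Solvability and the energy identity}
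We first extend the variational characterization of \cite{HLTW} to nonnegative data, and sharpen the energy inequality to an identity. As in \cite{CWWW,HLTW}, positivity comes from the infinite slope of $r\log r$ at zero.

\begin{theorem}\label{thm:op}
Let $\rho^k:\C\to S$ satisfy $\langle\rho^k\rangle>0$. For all $\tau$, $h$ and $\theta$, the scheme \eqref{eq:s1}-\eqref{eq:s2} has exactly one solution. It is the unique minimizer of
\begin{equation}\label{eq:op}
\frac\tau2[R(m^k,J)]+F_h(\sigma)
\end{equation}
over $K=\{(\sigma,J):\ \sigma:\C\to S,\ J(e)\in V_{m^k(e)},\ \sigma=\rho^k-\tau d_hJ\}$. The set where $\rho_i^{k+1}>0$ is exactly $\Omega_i^k$. Moreover,
\begin{equation}\label{eq:id}
F_h(\rho^{k+1})+\tau[R^{k+1}]+\HH^{k+1}=F_h(\rho^k),
\end{equation}
where $R^{k+1}=R(m^k,J^{k+1})$ and $\HH^{k+1}=\big\langle\sum_i\rho_i^k\log(\rho_i^k/\rho_i^{k+1})\big\rangle\ge0$.
\end{theorem}

\begin{proof}
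We omit the index $k$.

\emph{Step 1. Existence of the minimizer.} The set $K$ is closed, convex and contains $(\rho,0)$. It is parametrized by $J$. By \eqref{eq:R}, the function \eqref{eq:op} is continuous, coercive and strictly convex in $J$. It therefore has a unique minimizer $(\sigma,J)$.

\emph{Step 2. The positivity set.} If $x\notin\Omega_i$, then $\rho_i(x)=0$ and $m_i=0$ on all edges at $x$. So the $i$-th density of every element of $K$ vanishes at $x$.

Next, there is $(\sigma^\circ,J^\circ)\in K$ with $\sigma_i^\circ>0$ on $\Omega_i$ for all $i$. If $\theta=0$, take $J^\circ=-\frac{h^2}{4d\tau}D_h\rho$. This flux lies in $V_m$ and gives
\[
\sigma^\circ(x)=\frac12\rho(x)+\frac1{4d}\sum_{l=1}^d\big(\rho(x+h\ee_l)+\rho(x-h\ee_l)\big).
\]
If $\theta>0$, take $\sigma^\circ=\langle\rho\rangle$ and $J^\circ=D_hf$, where $f:\C\to V$ solves $\tau d_hD_hf=\rho-\langle\rho\rangle$.

Suppose that $\sigma_i(x)=0$ for some $x\in\Omega_i$. Replace $(\sigma,J)$ by $(1-r)(\sigma,J)+r(\sigma^\circ,J^\circ)$. Every term of \eqref{eq:op} is convex, so the value changes by at most $O(r)+h^d\sigma_i^\circ(x)\,r\log r$. This is negative for small $r>0$, a contradiction.

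\emph{Step 3. Equivalence with the scheme.} Let $(\sigma,J)$ be any element of $K$ with $\sigma_i>0$ on $\Omega_i$ for all $i$. Every small variation $J'$ of the flux with $J'(e)\in V_{m(e)}$ is then admissible. Summation by parts shows that the derivative of \eqref{eq:op} in this direction is
\[
\tau\Big[\sum_{i:\,m_i>0}J_i'\Big(\frac{(B(m)J)_i}{m_i}+D_h\log\sigma_i\Big)\Big].
\]
It vanishes for all $J'$ if and only if, on each edge, the inner parenthesis does not depend on $i$. Multiplying by $m_i$ and summing identifies its value as $\sum_jm_jD_h\log\sigma_j$. Hence \eqref{eq:s2} says that $(\sigma,J)$ is a critical point, or equivalently, by convexity, the minimizer.

\emph{Step 4. The energy identity.} By \eqref{eq:s1}, \eqref{eq:s2} and $\sum_iJ_i=0$,
\[
F_h(\rho)-F_h(\sigma)-\HH=\Big\langle\sum_i(\rho_i-\sigma_i)\log\sigma_i\Big\rangle=-\tau\Big[\sum_iJ_iD_h\log\sigma_i\Big]=\tau[R(m,J)].\qedhere
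\]
\end{proof}

Define the edge function $\eta^k=\eta(\hat\rho^{k-1},\hat\rho^k)$. The identity \eqref{eq:id}, the convexity of $\eta$ and \eqref{eq:div} give
\begin{equation}\label{eq:apriori}
\sum_{k\ge1}\big(\tau[R^k]+\HH^k\big)\le\log n,\qquad[\eta^k]\le d\,\HH^k.
\end{equation}
The denominator in \eqref{eq:m} lies in $[1,1+n\theta]$. Consequently
\begin{equation}\label{eq:mclose}
m_i^{k-1}\ge\theta/2,\qquad|m^{k-1}-\hat\rho^k|\le2n\theta+2(\eta^k)^{1/2}.
\end{equation}

\subsection{The defect in the Maxwell-Stefan relations}
We need to compare the right side of \eqref{eq:s2} with $D_h\rho_i^{k+1}$. The next lemma does so with no lower bound on the densities and no smallness assumption.

\begin{lemma}\label{lem:edge}
Let $m,p,q\in S$, with $p_i,q_i>0$ whenever $m_i>0$. For these indices put $\xi_i=\log(q_i/p_i)$ and $\gamma_i=\xi_i-\lambda$, where $\lambda=\sum_jm_j\xi_j$. Put $\gamma_i=0$ for the other indices. Let $\Gamma=\sum_im_i\gamma_i^2$ and $a=(p+q)/2$. Then
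\begin{equation}\label{eq:edge1}
\sum_i|q_i-p_i-m_i\gamma_i|\le4\Gamma+12\,\eta(m,a).
\end{equation}
If $m>0$, then also
\begin{equation}\label{eq:edge2}
\sum_i|q_i-p_i-m_i\gamma_i|\le2\Gamma+3\Gamma^{1/2}\Big(\sum_i\frac{(a_i-m_i)^2}{m_i}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(y)=2\tanh(y/2)$ satisfies $|\varphi|\le2$, $\varphi'=1-\varphi^2/4$ and $|\varphi''|\le1$. We can write $q_i-p_i=a_i\varphi_i$ with $|\varphi_i|\le2$, and $\varphi_i=\varphi(\xi_i)$ if $m_i>0$. Set
\[
f_i=\varphi_i-\varphi(\lambda),\qquad X=\sum_i|a_i-m_i|\,|f_i|.
\]
Then $|f_i|\le4$ for all $i$. If $m_i>0$, then also $|f_i|\le|\gamma_i|$ and $|f_i-\varphi'(\lambda)\gamma_i|\le\gamma_i^2/2$. Hence the numbers
\[
r_i:=q_i-p_i-a_i\varphi(\lambda)-\varphi'(\lambda)m_i\gamma_i=(a_i-m_i)f_i+m_i\big(f_i-\varphi'(\lambda)\gamma_i\big)
\]
satisfy $\sum_i|r_i|\le X+\Gamma/2$.

The multiplier $\lambda$ is controlled through the constraints. Since $\sum_i(q_i-p_i)=\sum_im_i\gamma_i=0$ and $\sum_ia_i=1$, we have $\sum_ir_i=-\varphi(\lambda)$. Thus $|\varphi(\lambda)|\le X+\Gamma/2$. Now
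\[
q_i-p_i-m_i\gamma_i=r_i+a_i\varphi(\lambda)-\tfrac14\varphi(\lambda)^2m_i\gamma_i,
\]
and
\[
\tfrac14\varphi(\lambda)^2\sum_im_i|\gamma_i|\le\tfrac14\varphi(\lambda)^2\Gamma^{1/2}\le\tfrac12\Gamma+\tfrac1{32}\varphi(\lambda)^4\le\tfrac12\Gamma+\tfrac14|\varphi(\lambda)|.
\]
Adding these estimates, we find
\[
\sum_i|q_i-p_i-m_i\gamma_i|\le\tfrac94X+\tfrac{13}8\Gamma.
\]
If $m>0$, then $|f_i|\le|\gamma_i|$ and the Cauchy-Schwarz inequality give \eqref{eq:edge2}. In general we use
\[
|a_i-m_i|\le2\sqrt{m_i}\,|\sqrt{a_i}-\sqrt{m_i}|+(\sqrt{a_i}-\sqrt{m_i})^2,
\]
with $|f_i|\le|\gamma_i|$ for the first term and $|f_i|\le4$ for the second. With $\eta=\eta(m,a)$, this yields $X\le2(\Gamma\eta)^{1/2}+4\eta\le\Gamma+5\eta$, and \eqref{eq:edge1} follows.
\end{proof}

Define the defect
\[
G^k=D_h\rho^k+B(m^{k-1})J^k.
\]
Apply Lemma \ref{lem:edge} with $m=m^{k-1}(e)$, $p=\rho^k(e_-)$ and $q=\rho^k(e_+)$. By \eqref{eq:s2} we have $m_i\gamma_i=-h(B(m)J^k)_i$, so $\Gamma\le2b^*h^2R^k$ by \eqref{eq:R}. Using \eqref{eq:mclose} in the second case, we obtain on every edge
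\begin{equation}\label{eq:G}
|G^k|\le
\begin{cases}
C\big(hR^k+\eta^k/h\big),&\theta=0,\\[2pt]
C\big(hR^k+(R^k)^{1/2}(\theta+\eta^k/\theta)^{1/2}\big),&\theta>0.
\end{cases}
\end{equation}
Here $C$ depends only on $n$ and $b^*$.

\subsection{Decay of the energy}

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:data}, and let $E^k=F_h(\rho^k)-F_h(\bar\rho)$. There is $c>0$, depending only on $d$, $n$, $b^*$ and $\min_i\bar\rho_i$, such that for all $\tau$, $h$, $\theta$ and $k\ge1$,
\[
\frac14\big\langle|\rho^k-\bar\rho|^2\big\rangle\le E^k\le\frac{E^{k-1}}{1+c\min\{\tau,\kappa\}}.
\]
\end{theorem}

\begin{proof}
Conservation of mass gives $E^k=\langle\sum_i\rho_i^k\log(\rho_i^k/\bar\rho_i)\rangle$. So \eqref{eq:div} yields the first inequality, and also $E^k\le C\langle|\rho^k-\bar\rho|^2\rangle$. By \eqref{eq:R} and \eqref{eq:G},
\[
|D_h\rho^k|\le g_1+g_2,\qquad g_1=C(R^k)^{1/2},\qquad g_2=C(R^k+\eta^k/\kappa).
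\]
Join $x,y\in\C$ by changing one coordinate at a time. The $l$-th leg of this path lies on the grid line $(y_1,\dots,y_{l-1},\,\cdot\,,x_{l+1},\dots,x_d)$. Let $L_j(x,y)$ be the sum of $hg_j(e)$ over all edges of these $d$ lines. Since $S$ has diameter $\sqrt2$,
\[
|\rho^k(x)-\rho^k(y)|^2\le\min\{\sqrt2,L_1+L_2\}^2\le2L_1^2+3L_2.
\]
The average of $L_2$ over $x$ and $y$ is $[g_2]$. By the Cauchy-Schwarz inequality, the average of $L_1^2$ is at most $d[g_1^2]$. Using \eqref{eq:apriori} and \eqref{eq:id}, we conclude that
\[
E^k\le C\Big([R^k]+\frac{\HH^k}\kappa\Big)\le C\,\frac{E^{k-1}-E^k}{\min\{\tau,\kappa\}}.\qedhere
\]
\end{proof}

\section{Convergence to weak solutions}\label{sec:conv}

For $t\ge0$ and $k=\lceil t/\tau\rceil$, let $\rho_h(t)$ be the function equal to $\rho^k(x)$ on the cube of side $h$ centered at $x\in\C$. In the same way, let $J_h^{(l)}(t)$, $G_h^{(l)}(t)$ and $m_h^{(l)}(t)$ equal $J^k(e)$, $G^k(e)$ and $m^{k-1}(e)$ on the cube centered at the midpoint of $e=(x,l)$.

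\begin{theorem}\label{thm:conv}
Assume \eqref{eq:data}. Consider a sequence of discretizations with $\tau,h\to0$ such that either
\begin{enumerate}[(i)]
\item $\theta=0$ and $\tau/h\to0$, or
\item $\theta>0$, $\theta\to0$ and $\tau/\theta\to0$.
\end{enumerate}
Then there are a subsequence and a weak solution $\rho$ such that
\[
\sup_{t\ge0}\|\rho_h(t)-\rho(t)\|_{L^2(\T^d)}\to0,\qquad J_h^{(l)}\rightharpoonup J^{(l)}\quad\text{in }L^2((0,\infty)\times\T^d).
\]
If the weak solution is unique, the whole sequence $\rho_h$ converges.
\end{theorem}

\begin{proof}
We pass to subsequences without changing the notation.

\emph{Step 1. Estimates.} Fix $T>0$. By \eqref{eq:G} and \eqref{eq:apriori},
\begin{equation}\label{eq:Gsum}
\sum_{k\tau\le T}\tau\big[|G^k|\big]\le
\begin{cases}
C(h+\tau/h)&\text{in case (i)},\\
C\big(h+(T\theta+\tau/\theta)^{1/2}\big)&\text{in case (ii)}.
\end{cases}
\end{equation}
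In both cases the right side tends to zero. By \eqref{eq:R} and \eqref{eq:apriori}, the fluxes $J_h^{(l)}$ are bounded in $L^2((0,\infty)\times\T^d)$. We may assume that they converge weakly to $V$-valued functions $J^{(l)}$. The definition of $G^k$ now gives
\begin{equation}\label{eq:bv}
\sum_{k\tau\le T}\tau\big[|D_h\rho^k|\big]\le C_T,
\end{equation}
where the sum runs over $k\ge1$, as in \eqref{eq:Gsum}.

\emph{Step 2. Compactness.} Test \eqref{eq:s1} with the cell averages of $\psi\in C^\infty(\T^d)$. The bound on the fluxes yields
\[
\Big|\int_{\T^d}(\rho_h(t)-\rho_h(t'))\psi\,dx\Big|\le C\|\nabla\psi\|_{L^\infty}(|t-t'|+\tau)^{1/2}.
\]
By the Arzel\`a-Ascoli argument, there is a weakly continuous, $S$-valued $\rho$ with $\rho(0)=\rho_0$ such that
\begin{equation}\label{eq:weakc}
\rho_h(t_h)\rightharpoonup\rho(t)\quad\text{in }L^2(\T^d)\qquad\text{whenever }t_h\to t.
\end{equation}
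Let $\chi_\varepsilon$ be a standard mollifier in $x$. For fixed $\varepsilon$, \eqref{eq:weakc} gives $\chi_\varepsilon*\rho_h\to\chi_\varepsilon*\rho$ pointwise and boundedly. The total variation of $\rho_h(t)$ is at most $C[|D_h\rho^k|]$. So \eqref{eq:bv} gives $\|\rho_h-\chi_\varepsilon*\rho_h\|_{L^1((0,T)\times\T^d)}\le C_T\varepsilon$. Hence $\rho_h\to\rho$ in $L^1((0,T)\times\T^d)$ for every $T$. Since the functions are bounded, they also converge in $L^2((0,T)\times\T^d)$.

\emph{Step 3. The limit equations.} Put $\delta_lf(x)=\big(f(x+\frac h2\ee_l)-f(x-\frac h2\ee_l)\big)/h$. For $t>\tau$ we have, almost everywhere,
\[
\frac{\rho_h(t)-\rho_h(t-\tau)}\tau+\sum_l\delta_lJ_h^{(l)}=0,\qquad\delta_l\rho_h+B(m_h^{(l)})J_h^{(l)}=G_h^{(l)}.
\]
By \eqref{eq:mclose} and \eqref{eq:apriori}, the difference between $m_h^{(l)}$ and the mean of the two translates $\rho_h(\cdot\pm\frac h2\ee_l)$ tends to zero in $L^2((0,T)\times\T^d)$. So $m_h^{(l)}\to\rho$ in this space. As $B(m)$ is linear in $m$, \eqref{eq:Gsum} allows us to pass to the limit in distributions:
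\[
\partial_t\rho+\sum_l\partial_{x_l}J^{(l)}=0,\qquad\partial_{x_l}\rho=-B(\rho)J^{(l)}.
\]
In particular, $\rho\in L^2(0,T;H^1)$ and $\partial_t\rho\in L^2(0,T;H^{-1})$ for every $T$. Thus $\rho\in C([0,\infty);L^2)$, and $\rho$ is a weak solution.

\emph{Step 4. Uniformity in time.} The functions $t\mapsto F(\rho_h(t))$ are nonincreasing. Along a subsequence they converge to $F(\rho(t))$ at $t=0$ and at almost every $t$. The limit is continuous, so by monotonicity the convergence is locally uniform. Hence $F(\rho_h(t_h))\to F(\rho(t))$ whenever $t_h\to t$.

On $S$-valued functions, $F-\frac12\|\cdot\|_{L^2}^2$ is continuous and convex, hence weakly lower semicontinuous. It follows that $\limsup\|\rho_h(t_h)\|_{L^2}\le\|\rho(t)\|_{L^2}$, so the convergence in \eqref{eq:weakc} is strong. This proves uniform convergence on bounded time intervals.

Finally, $\tau\le\kappa$ from some point of the sequence on. Theorem \ref{thm:decay} then gives $\|\rho_h(t)-\bar\rho\|_{L^2}\le C\exp(-ct)$, and $\rho$ obeys the same bound. The convergence is therefore uniform on $[0,\infty)$. The last assertion follows by applying the result to an arbitrary subsequence.
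\end{proof}

\section{Error estimate}\label{sec:err}

Let $I=[0,T]$ or $I=[0,\infty)$. In this section $P:I\times\T^d\to S$ is a smooth solution of \eqref{eq:ms} such that
\begin{equation}\label{eq:P}
\min_i\inf_{I\times\T^d}P_i>0,\qquad\text{each derivative of $P$ is bounded on }I\times\T^d.
\end{equation}
We write $P^k$ for the restriction of $P(k\tau,\cdot)$ to $\C$. Let $\partial_lf(x)=D_hf(x,l)$, and define the discrete Sobolev norms
\[
\|f\|_s^2=\sum_{|\alpha|\le s}\big\langle|\partial^\alpha f|^2\big\rangle.
\]
An edge function $\phi$ is measured as the $d$-tuple of grid functions $\phi(\cdot,l)$.

\subsection{Consistency}
For positive $p^\pm,q^\pm\in S$ let $m=(p^-+p^+)/2$, and let $\Lambda_i$ be the logarithmic mean of $q_i^-$ and $q_i^+$. Define a linear map on $V$ by
\[
A(p^-,p^+,q^-,q^+)\xi=B(m)^{-1}\Big(m_i\Big(\frac{\xi_i}{\Lambda_i}-\sum_jm_j\frac{\xi_j}{\Lambda_j}\Big)\Big)_{i=1}^n.
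\]
It depends smoothly on its arguments and is unchanged when the signs $+$ and $-$ are exchanged. Also $A(p,p,p,p)=B(p)^{-1}$. For positive $\rho,\sigma:\C\to S$ we write $A[\rho,\sigma](e)=A(\rho(e_-),\rho(e_+),\sigma(e_-),\sigma(e_+))$. For $\theta=0$ and $\rho^k>0$, the scheme is equivalent to
\begin{equation}\label{eq:sA}
\rho^{k+1}-\rho^k=\tau\,d_h\big(A[\rho^k,\rho^{k+1}]D_h\rho^{k+1}\big).
\end{equation}
Its truncation error is
\[
\zeta^k=\frac{P^{k+1}-P^k}\tau-d_h\big(A[P^k,P^{k+1}]D_hP^{k+1}\big).
\]
We need a version of the consistency lemma of \cite{HLTW} that includes derivatives and decay in time.

\begin{lemma}\label{lem:cons}
Assume \eqref{eq:P}. There is $c_0>0$ such that each derivative of $P$ of positive order is $O(\exp(-c_0t))$. With $\omega_k=\exp(-c_0k\tau)$, we have for every $s$
\[
\|\zeta^k\|_s\le C_s\,\omega_k(\tau+h^2)\qquad\text{whenever }(k+1)\tau\in I.
\]
\end{lemma}

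The proof is in Appendix \ref{app:cons}.

\subsection{The unconditional estimate}

\begin{theorem}\label{thm:err}
Assume \eqref{eq:P} and let $\theta=0$. Let $\rho^0$ consist of the cell averages or of the point values of $P(0,\cdot)$. There is a constant $C$ such that, for all $\tau$ and $h$,
\begin{equation}\label{eq:err}
\sup_{k\tau\in I}\max_{x\in\C}|\rho^k(x)-P^k(x)|\le C(\tau+h^2).
\end{equation}
Moreover, for every $s$ there are $C_s,\varepsilon_s>0$ such that $\sup_{k\tau\in I}\|\rho^k-P^k\|_s\le C_s(\tau+h^2)$ if $\tau+h^2\le\varepsilon_s$.
\end{theorem}

We construct a solution of \eqref{eq:sA} close to $P$ and identify it by the uniqueness in Theorem \ref{thm:op}. The construction is a discrete form of the classical energy method with the Hessian of the entropy as symmetrizer; compare \cite{GM}. Working with $s>d/2$ avoids inverse inequalities, and with them any relation between $\tau$ and $h$. We use the following standard facts.

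\begin{lemma}\label{lem:sob}
Let $s>d/2$ be an integer, $\Phi$ a smooth function and $M>0$. With constants independent of $h$,
\[
\max_\C|f|\le C\|f\|_s,\qquad\|fg\|_s\le C\|f\|_s\|g\|_s,
\]
and $\|\Phi(f)-\Phi(g)\|_s\le C_{\Phi,M}\|f-g\|_s$ if $\|f\|_s,\|g\|_s\le M$.
\end{lemma}

\begin{proof}
The same three inequalities hold in $H^s(\T^d)$ \cite[Chapter 13]{Ta}. It therefore suffices to have a linear extension from the grid to $H^s(\T^d)$, and a bound for the restriction to the grid, both uniform in $h$.

For frequencies $\xi\in\Z^d\cap(-N/2,N/2]^d$, the symbol of $\partial_l$ has modulus between $4|\xi_l|$ and $2\pi|\xi_l|$. So $\|f\|_s$ is equivalent to the $H^s$ norm of the trigonometric interpolant of $f$. The real part of the interpolant is the required extension.

If $u\in H^s(\T^d)$ has Fourier coefficients $u_\xi$, then its restriction has coefficients $\sum_{j\in\Z^d}u_{\xi+Nj}$. For $\xi$ as above,
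\[
\sum_j\frac{(1+|\xi|)^{2s}}{(1+|\xi+Nj|)^{2s}}\le1+C\sum_{j\ne0}|j|^{-2s}\le C.
\]
The Cauchy-Schwarz inequality now gives $\|u|_\C\|_s\le C\|u\|_{H^s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Put $\varepsilon=\tau+h^2$. It suffices to prove the second assertion for integers $s>d/2$. Indeed, \eqref{eq:err} then follows from Lemma \ref{lem:sob} if $\varepsilon\le\varepsilon_s$, and from the boundedness of $S$ otherwise. The error $w^k=\rho^k-P^k$ takes values in $V$, and $\|w^0\|_s\le Ch^2$. Set
\[
Q^k=\operatorname{diag}(1/P_i^k),\qquad\NN_k(f)^2=\sum_{|\alpha|\le s}\langle Q^k\partial^\alpha f\cdot\partial^\alpha f\rangle.
\]
By \eqref{eq:P} and Lemma \ref{lem:cons},
\begin{equation}\label{eq:N}
\|f\|_s\le\NN_k(f)\le C\|f\|_s,\qquad\NN_{k+1}(f)^2\le(1+C\tau\omega_k)\NN_k(f)^2.
\end{equation}
Let $\delta\in(0,1]$ be so small that $\|f\|_s\le\delta$ implies $\max|f|\le\frac12\min_i\inf P_i$. All arguments of $A$ below then lie in a fixed compact set of positive states. We extend $A$ smoothly from this set, so that Lemma \ref{lem:sob} applies. The constants below do not change when $\delta$ is decreased.

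\emph{Step 1. A linear problem.} Suppose that $\NN_k(w^k)\le\delta/2$ and $(k+1)\tau\in I$. For $z:\C\to V$ with $\NN_{k+1}(z)\le\delta$, let
\[
A_z=A[\rho^k,P^{k+1}+z],\qquad g=(A_z-A[P^k,P^{k+1}])D_hP^{k+1}.
\]
Consider the linear equation for $w:\C\to V$,
\begin{equation}\label{eq:lin}
w-w^k=\tau\,d_h(A_zD_hw+g)-\tau\zeta^k.
\end{equation}
Write $A_z=A_*+Y$ with $A_*(e)=B(P^{k+1}(e_-))^{-1}$. Lemmas \ref{lem:cons} and \ref{lem:sob} give
\begin{equation}\label{eq:Yg}
\|Y\|_s\le C(\delta+\tau+h),\qquad\|g\|_s\le C\omega_k(\|w^k\|_s+\|z\|_s).
\end{equation}
With $Q=Q^{k+1}(e_-)$, the definition of $R$ and \eqref{eq:R} show that
\begin{equation}\label{eq:coer}
Q\xi\cdot A_*\xi=R\big(P^{k+1}(e_-),A_*\xi\big)\ge\frac{|\xi|^2}{2b^*}\qquad\text{for }\xi\in V.
\end{equation}
All difference quotients of $Q^{k+1}$ and $A_*$ of positive order are $O(\omega_k)$. By the discrete Leibniz rule, for $|\alpha|\le s$,
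\[
\|D_h(Q^{k+1}\partial^\alpha w)-QD_h\partial^\alpha w\|_0+\|\partial^\alpha(A_*D_hw)-A_*D_h\partial^\alpha w\|_0\le C\omega_k\|w\|_s.
\]
Apply $\partial^\alpha$ to \eqref{eq:lin}, multiply by $Q^{k+1}\partial^\alpha w$, sum by parts, and sum over $|\alpha|\le s$. With \eqref{eq:coer} we get
\begin{align*}
\frac{\NN_{k+1}(w)^2-\NN_{k+1}(w^k)^2}{2\tau}&+\frac{\|D_hw\|_s^2}{2b^*}\le C\|\zeta^k\|_s\|w\|_s\\
&+C\big(\|D_hw\|_s+\omega_k\|w\|_s\big)\big(\|Y\|_s\|D_hw\|_s+\omega_k\|w\|_s+\|g\|_s\big).
\end{align*}
Fix $\delta$ and $\varepsilon_s$ so small that $C\|Y\|_s\le1/(4b^*)$. Young's inequality then gives
\begin{equation}\label{eq:linest}
\NN_{k+1}(w)^2\le\NN_{k+1}(w^k)^2+C\tau\big(\omega_k^2\|w\|_s^2+\|g\|_s^2+\|\zeta^k\|_s\|w\|_s\big).
\end{equation}
Inserting \eqref{eq:N}, \eqref{eq:Yg} and Lemma \ref{lem:cons}, we arrive at
\begin{equation}\label{eq:step}
\NN_{k+1}(w)^2\le\NN_k(w^k)^2+C_1\tau\omega_k\big(\NN_{k+1}(w)^2+\NN_{k+1}(z)^2+\NN_k(w^k)^2+\varepsilon^2\big).
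\end{equation}

\emph{Step 2. The nonlinear step.} The derivation of \eqref{eq:linest} shows that a solution of $w=\tau d_h(A_zD_hw)$ satisfies $\|w\|_s^2\le C\tau\|w\|_s^2$. It thus vanishes if $\varepsilon_s$ is small. Since the dimension is finite, \eqref{eq:lin} has a unique solution $w$, which depends continuously on $z$.

Decrease $\varepsilon_s$ so that $C_1\tau\le1/8$ and $\varepsilon\le\delta$. Then \eqref{eq:step} gives $\frac78\NN_{k+1}(w)^2\le\frac{17}{32}\delta^2$. Hence $z\mapsto w$ maps the ball $\{\NN_{k+1}\le\delta\}$ into itself, and Brouwer's theorem provides a fixed point $w=z$. The function $P^{k+1}+w$ is positive, takes values in $S$ and solves \eqref{eq:sA}. By Theorem \ref{thm:op} it equals $\rho^{k+1}$. So \eqref{eq:step} holds with $w=z=w^{k+1}$.

\emph{Step 3. Induction.} Let $y_k=\NN_k(w^k)^2+\varepsilon^2$. As long as $\NN_k(w^k)\le\delta/2$, Step 2 gives
\[
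y_{k+1}\le\frac{1+C_1\tau\omega_k}{1-2C_1\tau\omega_k}\,y_k\le(1+4C_1\tau\omega_k)\,y_k.
\]
Since $\sum_k\tau\omega_k\le\tau+1/c_0$ and $y_0\le C\varepsilon^2$, it follows that $y_{k+1}\le C_2\varepsilon^2$, with $C_2$ independent of $k$. We finally require $C_2\varepsilon_s^2\le\delta^2/4$. Then $\NN_k(w^k)\le\delta/2$ holds for $k=0$ and passes from $k$ to $k+1$. Therefore $\|w^k\|_s^2\le C_2\varepsilon^2$ for all $k\tau\in I$.
\end{proof}

\subsection{The scheme with cut-off}
Bounding a degenerate mobility from below is a familiar device; see \cite{EG}, and \cite{BJL} for a related regularization. At the level $\sqrt\tau$ it removes condition \eqref{eq:cfl} at no cost in the order of accuracy.

\begin{corollary}\label{cor:cut}
Assume \eqref{eq:data} and let $\theta=\min\{\sqrt\tau,1/n\}$. The scheme \eqref{eq:s1}-\eqref{eq:s2} has the following properties.
\begin{enumerate}
\item (Structure.) It is uniquely solvable, conserves mass and satisfies \eqref{eq:id}. Moreover, $\rho^k>0$ for all $k\ge1$.
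\item (Decay.) If $\tau\le1/n$, then $E^k\le(1+c\tau)^{-k}E^0$ for every $h$.
\item (Convergence.) The conclusion of Theorem \ref{thm:conv} holds for every sequence $\tau,h\to0$.
\item (Accuracy.) If $\rho_0=P(0,\cdot)$ and \eqref{eq:P} holds, then \eqref{eq:err} holds for all $\tau$ and $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three statements are cases of Theorems \ref{thm:op}, \ref{thm:decay} and \ref{thm:conv}. For the last one we may assume that $\tau+h^2$ is small. By Theorem \ref{thm:err}, the densities computed without cut-off are then at least $\frac12\min_i\inf P_i\ge\theta$ for $k\tau\in I$. So they also solve the scheme with cut-off, and the two solutions coincide by uniqueness.
\end{proof}

\section{Examples of non-convergence}\label{sec:ex}

We return to the original scheme. By Theorem \ref{thm:op}, the support of a species grows by exactly one cell per step, that is, with speed $h/\tau$. By Lemma \ref{lem:weak}, the speed for the equation is infinite.

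\begin{theorem}\label{thm:non}
Let $\theta=0$, let $d$, $n$ and $(b_{ij})$ be arbitrary, and consider a sequence $\tau_\nu,h_\nu\to0$.
\begin{enumerate}[(a)]
\item Suppose that $\tau_\nu/h_\nu\ge a>0$. Let $\rho_0$ be any datum \eqref{eq:data} with a component that vanishes on a ball. Then no subsequence of $\rho_h$ converges to a weak solution, even in distributions.
\item Suppose that $\tau_\nu/h_\nu\to\infty$. Then the same conclusion holds for some $\rho_0\in C^\infty(\T^d;S)$ that is positive outside the null set $Z=\{x:x_1\in\{0,\frac12\}\}$. For this datum all discrete densities are strictly positive.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\rho_{i0}=0$ on the ball with center $x_0$ and radius $r$. By Theorem \ref{thm:op}, $\rho_i^k$ vanishes at the grid points with $|x-x_0|<r-(k+\sqrt d)h$. Since $kh\le k\tau/a$, the $i$-th component of any limit vanishes on the cone $\{|x-x_0|<r-t/a\}$. By Lemma \ref{lem:weak}(a), the limit is not a weak solution.

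(b) We construct a datum for which $Z$ acts as a wall for the first species. By \eqref{eq:R} and \eqref{eq:apriori},
\begin{equation}\label{eq:Jsmall}
|J_1^{k+1}(e)|\le C_\nu\,\hat\rho_1^k(e)^{1/2},
\end{equation}
where $C_\nu$ depends on $\tau_\nu$ and $h_\nu$ but not on the datum. Let $M^k(r)$ be the maximum of $\rho_1^k$ over the grid points within distance $r$ of $Z$. Then \eqref{eq:s1} and \eqref{eq:Jsmall} give
\begin{equation}\label{eq:Msmall}
M^{k+1}(r)\le C_\nu'\,M^k(r+h_\nu)^{1/2}.
\end{equation}
Put $k_\nu=\lceil(\tau_\nu h_\nu)^{-1/2}\rceil$ and $r_\nu=(k_\nu+2)h_\nu$. Then $k_\nu\tau_\nu\to\infty$ and $r_\nu\to0$.

Let $W=\{0<x_1<\frac12\}$. The mass $h_\nu^d\sum_{x\in\C\cap W}\rho_1^k(x)$ changes only through edges whose endpoints lie within $h_\nu$ of $Z$. Iterating \eqref{eq:Msmall} and using \eqref{eq:Jsmall}, we find $\delta_\nu>0$ with the following property. If
\begin{equation}\label{eq:wall}
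\rho_{10}\le\delta_\nu\qquad\text{within distance $r_\nu$ of $Z$},
\end{equation}
then this mass differs from its initial value by at most $1/\nu$ for all $k\le k_\nu$.

Choose smooth bump functions $\psi_j\ge0$ such that the sets $\{\psi_j>0\}$ cover $\T^d\setminus Z$, each with compact support in one of its two components. Since $r_\nu\to0$, each support meets only finitely many of the neighbourhoods in \eqref{eq:wall}. Hence, for sufficiently small $c_j>0$, the function $\rho_{10}=\sum_jc_j\psi_j$ is smooth, is at most $\frac12$, and satisfies \eqref{eq:wall} for every $\nu$. Halving the coefficients in one component if necessary, we ensure that $\int_W\rho_{10}\,dx\ne\bar\rho_1/2$. Let $\rho_{i0}=(1-\rho_{10})/(n-1)$ for $i\ge2$. All cell averages of $\rho_0$ are positive, and so are all $\rho^k$.

Any limit $\rho$ satisfies $\int_W\rho_1(t)\,dx=\int_W\rho_{10}\,dx$ for almost every $t>0$. For a weak solution, Lemma \ref{lem:weak}(b) would force this integral to tend to $\bar\rho_1/2$.
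\end{proof}

Theorems \ref{thm:conv} and \ref{thm:non}(a) together give the criterion announced in the introduction.

\begin{corollary}
Let $\theta=0$ and fix a sequence $\tau,h\to0$. The following are equivalent.
\begin{enumerate}
\item For every datum \eqref{eq:data}, every subsequence of $\rho_h$ has a further subsequence that converges to a weak solution.
\item $\tau/h\to0$.
\end{enumerate}
\end{corollary}

The data in Theorem \ref{thm:non}(a) also show that the mesh size cannot be removed from Theorem \ref{thm:decay} when $\theta=0$. For small $h$, the $i$-th species is still absent from a fixed ball after $\lfloor r/(2h)\rfloor$ steps. At that step $E^k\ge c>0$. So no contraction factor $(1+g)^{-1}$ with $g/h\to\infty$ can hold at every step.

\appendix

\section{Proof of Lemma \ref{lem:weak}}\label{app:weak}

Put $\beta_i=\sum_jb_{ij}\rho_j\in[b_*,b^*]$ and $U_i=\sum_jb_{ij}J_j$. The Maxwell-Stefan relations read $\beta_iJ_i=-\nabla\rho_i+\rho_iU_i$. For $\Phi\in C^2([0,1])$, mollification in $x$ justifies the chain rule
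\begin{equation}\label{eq:chain}
\int_{\T^d}\Phi(\rho_i)\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{\T^d}\frac{\Phi''(\rho_i)}{\beta_i}\big(-|\nabla\rho_i|^2+\rho_iU_i\cdot\nabla\rho_i\big)\,dx\,dt.
\end{equation}

(a) Take $\Phi(r)=\log(r+\varepsilon)$ and $z=\Phi(\rho_i)$. The integrand on the right of \eqref{eq:chain} is at least $(|\nabla z|^2-|U_i|^2)/(2\beta_i)$. Therefore
\[
\int_0^T\|\nabla z\|_{L^2}^2\,dt\le C_T+2b^*\log(1+1/\varepsilon).
\]
By conservation of mass, the set $\{x:\rho_i(t,x)\ge\bar\rho_i/2\}$ has measure at least $\bar\rho_i/2$ for every $t$. Let $\mu$ be the measure of the zero set of $\rho_i$ in $(0,T)\times\T^d$. The Poincar\'e inequality gives
\[
\mu\,\frac{\bar\rho_i}2\log^2\Big(1+\frac{\bar\rho_i}{2\varepsilon}\Big)\le\int_0^T\!\!\iint|z(t,x)-z(t,y)|^2\,dx\,dy\,dt\le C_T\big(1+\log(1+1/\varepsilon)\big).
\]
Letting $\varepsilon\to0$ shows that $\mu=0$.

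(b) Take $\Phi(r)=(r+\varepsilon)\log(r+\varepsilon)$ and let $\varepsilon\to0$ in \eqref{eq:chain}. Monotone convergence applies to the first term on the right, and dominated convergence to the second. Summing over $i$, we see that $E(t)=F(\rho(t))-F(\bar\rho)$ is locally absolutely continuous. By (a) and \eqref{eq:R},
\[
E'=\int_{\T^d}\sum_i\frac{J_i\cdot\nabla\rho_i}{\rho_i}\,dx=-\int_{\T^d}\sum_lR(\rho,J^{(l)})\,dx\le-\frac{\|\nabla\rho\|_{L^2}^2}{2b^*}.
\]
By \eqref{eq:div}, $E$ is comparable to $\|\rho-\bar\rho\|_{L^2}^2$. The Poincar\'e inequality now gives $E'\le-cE$, which proves the claim. \qed

\section{Proof of consistency}\label{app:cons}

We prove Lemma \ref{lem:cons}. If $I$ is bounded, the first assertion holds with $c_0=1$. If $I=[0,\infty)$, combine Lemma \ref{lem:weak}(b) with \eqref{eq:P} and the interpolation inequality
\[
\|P-\bar\rho\|_{H^j}^2\le C\|P-\bar\rho\|_{L^2}\|P-\bar\rho\|_{H^{2j}}.
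\]
This gives exponential decay of all spatial derivatives, at a common rate $c_0$. The derivatives involving $t$ are then estimated from $\partial_tP=\nabla\cdot(B(P)^{-1}\nabla P)$.

Now regard $\tau\ge0$ and $h\in[-1,1]$ as continuous parameters, with $t,t+\tau\in I$. Write $x^\pm=x\pm\frac h2\ee_l$, and define
\begin{align*}
\Psi_l(t,x;\tau,h)&=A\big(P(t,x^-),P(t,x^+),P(t+\tau,x^-),P(t+\tau,x^+)\big)\\
&\qquad\times\int_{-1/2}^{1/2}\partial_{x_l}P(t+\tau,x+yh\ee_l)\,dy,\\
\zeta(t,x;\tau,h)&=\int_0^1\partial_tP(t+y\tau,x)\,dy-\sum_{l=1}^d\int_{-1/2}^{1/2}\partial_{x_l}\Psi_l(t,x+yh\ee_l;\tau,h)\,dy.
\end{align*}
The integrals are difference quotients, so $\zeta^k$ is the restriction of $\zeta(k\tau,\cdot\,;\tau,h)$ to $\C$.

The function $\zeta$ is smooth. It is even in $h$ by the symmetry of $A$. It vanishes at $\tau=h=0$, because $A(p,p,p,p)=B(p)^{-1}$ and $P$ solves \eqref{eq:ms}. Every term in any derivative of $\zeta$ with respect to $(x,\tau,h)$ contains a derivative of $P$ of positive order, evaluated at a time at least $t$. The remaining factors are bounded by \eqref{eq:P}. Taylor's formula, to first order in $\tau$ and to second order in $h$, therefore gives
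\[
\|\zeta(t,\cdot\,;\tau,h)\|_{C^s(\T^d)}\le C_s\exp(-c_0t)(\tau+h^2).
\]
Difference quotients are bounded by the corresponding derivatives, so the estimate for $\|\zeta^k\|_s$ follows. \qed

\end{document}
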